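\documentclass[letterpaper,aps,prd,11pt,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Nonlinear Gravitational Equations from the Wald Entropy\\ of the Stretched Future Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We show that the full nonlinear field equations of diffeomorphism-invariant theories of gravity are equivalent, up to a cosmological constant, to a Clausius relation on small stretched future light cones. The entropy is Wald's geometric formula. It contains no approximate Killing vector, and the geometry of the construction is the same for all theories. The essential ingredient is the shape of the cut on which the entropy is evaluated. In an Einstein space the cut has constant mean curvature, and in general there is a correction by the Ricci tensor. We prove that the quadrupole of this shape is the only one that works for all theories. Derivatives of the curvature may appear in the Lagrangian, provided that their gradient energy is counted as heat.
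\end{abstract}

\maketitle

\section{Introduction}
\noindent
Black hole mechanics \cite{BCH} identifies geometric quantities with thermodynamic ones. Jacobson \cite{Jac95} reversed the logic: if local horizons carry an entropy proportional to area, the Clausius relation forces Einstein's equations on the metric. In other theories of gravity, the black hole entropy is Wald's integral of $P^{abcd}$, the derivative of the Lagrangian with respect to the Riemann tensor \cite{Wald,IW}. It is natural to ask whether the field equations of these theories follow from this entropy in the same way.

Beyond $f(R)$ gravity \cite{EGJ}, there are two partial answers. The first replaces Wald's geometric formula by a Noether charge that depends on an approximate Killing vector \cite{GJS,DLM,PS,Sv}. Parikh and Svesko \cite{PS} did this on the stretched future light cone, whose sections are closed, for Lagrangians built algebraically from the Riemann tensor. They obtain the nonlinear equations, but only after adjusting the vector, and with it the entropy, in a way that depends on the theory. The second answer keeps the geometric entropy and compares small balls of equal volume \cite{Jac15}. Bueno, Min, Speranza and Visser \cite{BMSV} extended this comparison to higher-curvature gravity. They obtained the linearized equations, and found that applying these to small balls does not give the nonlinear ones.

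Here we obtain the nonlinear equations from the geometric entropy. For every smooth metric and every smooth tensor $P^{abcd}$ with the symmetries of the Riemann tensor, we prove that
\be
\Delta S_{\rm rev}=-\frac{\Omega_{D-2}\,\ell^{D}}{4G\hbar\,(D^2-1)}
\left(P_a{}^{cde}R_{bcde}-2\nabla^c\nabla^dP_{acdb}\right)U^aU^b+\Ord(\ell^{D+1})\;.\label{intro}
\ee
Here $\Delta S_{\rm rev}$ is the Wald entropy of a cut of the cone, of radius $\ell$ and rest frame $U^a$, minus that of a reference sphere enclosing the same generalized volume. No expansion in the couplings is made, and the spacetime need not be near a maximally symmetric solution.

The new observation concerns the shape of the cut. Curvature distorts a small sphere by a relative amount of order $\ell^2R_{abcd}$. The area at fixed volume is insensitive to this distortion at leading order. The Wald entropy, however, changes by a term of the form $P\cdot R$, which is as large as the nonlinear terms in the field equations. We find that a single shape gives the correct nonlinear terms in all theories at once: the mean curvature $k$ of the cut must obey
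\be
k+\frac{\ell}{2}R_{ab}n^an^b={\rm constant}\;,\label{shapeintro}
\ee
where $n^a$ is the radial direction. Geodesic spheres and the edges of causal diamonds both fail, already for Weyl-squared gravity on the Schwarzschild metric.

Our goals are thus to prove (\ref{intro}), to deduce the equivalence of the Clausius relation with the field equations, and to show that the construction is unique. As in all work of this kind, the assignment of entropy and temperature to local surfaces is a physical hypothesis. What we prove is that the resulting relation is equivalent to the field equations. Earlier approaches are compared in more detail in Sec.~IV.

\section{Construction}
\noindent
Spacetime has dimension $D=d+1\geq3$ and signature $(-+\cdots+)$. All fields are smooth, and $[\nabla_a,\nabla_b]w_c=R_{abc}{}^ew_e$, $R_{ab}=R_{acb}{}^c$. We write $\Omega\equiv\Omega_{D-2}$ for the area of the unit sphere $S^{d-1}$ and $\langle\cdot\rangle$ for the average over it. Error terms $\Ord(\ell^m)$ lose at most one power of $\ell$ per spacetime derivative.

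\subsection{Cuts of the stretched future light cone}

Fix a point $p$ and a future-directed unit timelike vector $U^a$ at $p$. Let $(t,x^i)$ be Riemann normal coordinates at $p$ with $\partial_t=U$, and let $r=|x|$. For the stretched future light cone $\Sigma$ we take
\be
r^2-t^2=\alpha^2\;.
\ee
This hypersurface does not depend on $U$. To leading order it is swept out by observers with acceleration $1/\alpha$ \cite{PS}, and for $\alpha=0$ it is the light cone itself. We will cut it near the sphere $t=t_0$, $r=\ell$, where
\be
\alpha=\beta\ell\;,\qquad t_0=\ell\sqrt{1-\beta^2}\;,\qquad 0\leq\beta<1\;.
\ee
All limits are taken as $\ell\to0$ with $\beta$ and $U$ fixed.

Let $o$ be the point $t=t_0$, $x=0$. Let $(\tau,y^i)$ be Riemann normal coordinates at $o$, based on the frame parallel transported from $p$. Then $t=t_0+\tau+\Ord(\ell^3)$ and $x^i=y^i+\Ord(\ell^3)$. Components of smooth tensors at $o$ and $p$ differ by $\Ord(\ell)$, so in the curvature terms below we use the values at $p$. An index $0$ denotes contraction with $U$, and an index $n$ denotes contraction with a spatial unit vector $n^i$.

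A cut $\omega$ of $\Sigma$ is specified by
\be
y^i=\ell\,[1+e(n)]\,n^i\;,\label{cut}
\ee
where $e$ is $\ell^2$ times a fixed smooth function on $S^{d-1}$. Since $t_0$ is a positive multiple of $\ell$, the condition that $\omega$ lie on $\Sigma$ determines $\tau=\Ord(\ell^3)$ along it. Extend this to a graph $\tau(y)=\Ord(\ell^3)$ over $|y|\leq2\ell$ that vanishes near $y=0$, and let $B$ be the part of the graph inside $\omega$. None of our results depends on the extension. The unit normal, extrinsic curvature and induced metric of the graph are
\be
u=\partial_\tau+\Ord(\ell^2)\;,\qquad K_{ij}=\Ord(\ell)\;,\qquad
h_{ij}=\delta_{ij}-\frac13R_{ikjl}\,y^ky^l+\Ord(\ell^3)\;.\label{slice}
\ee
We will need the spatial traces
\be
\rho_{ij}\equiv R_{ikjk}=R_{ij}+R_{0i0j}\;,\qquad \rho\equiv\rho_{ii}=R+2R_{00}\;.\label{rho}
\ee
By (\ref{slice}), $\sqrt h=1-\frac16\rho_{ij}y^iy^j+\Ord(\ell^3)$ and $h_{ij}y^j=y_i+\Ord(\ell^4)$. The area element of $\omega$ and the volume of $B$ are therefore
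\begin{align}
dA&=\ell^{d-1}\left[1+(d-1)e-\frac{\ell^2}{6}\rho_{nn}+\Ord(\ell^3)\right]d\Omega\;,\label{dA}\\
V&=\Omega\ell^d\left[\frac1d+\langle e\rangle-\frac{\ell^2\rho}{6d(d+2)}+\Ord(\ell^3)\right]\;.\label{V}
\end{align}

The cut that we will use is
\be
e_*(n)=\frac{\ell^2}{6D}\left(2R_{0n0n}-R_{nn}\right)\;.\label{estar}
\ee
To see its meaning, recall that the mean curvature of (\ref{cut}) in the slice is
\be
\ell k=d-1-(\Delta+d-1)e-\frac{\ell^2}{3}\rho_{nn}+\Ord(\ell^3)\;,
\ee
where $\Delta$ is the Laplacian of the unit sphere. A quadratic form $e$ obeys $\Delta e=-2d(e-\langle e\rangle)$, so that $-(\Delta+d-1)e=De+{\rm constant}$. Inserting (\ref{estar}) and (\ref{rho}) gives (\ref{shapeintro}), up to $\Ord(\ell^2)$. In an Einstein space $R_{nn}$ is constant, and to this order $\omega$ is a small sphere of constant mean curvature, of the kind studied in Riemannian geometry \cite{Ye}.

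\subsection{Definition of $Q$}

We measure energy with the vector
\be
\zeta=\frac{\ell^2-r^2-(t-t_0)^2}{2\ell}\,\partial_t-\frac{t-t_0}{\ell}\,x^i\partial_i\;,\qquad
\nabla_{(a}\zeta_{b)}=\frac{t_0-t}{\ell}\,g_{ab}+\Ord(\ell^2)\;.\label{zeta}
\ee
In flat space this is the conformal Killing vector that vanishes on the cut \cite{Jac15}. On the light cone $\alpha=0$, it is the radial boost $r\partial_t+t\partial_r$ of \cite{PS} multiplied by $1-r/\ell$. Its surface gravity is one, and the associated temperature \cite{JK,CHM} is
\be
T=\frac{\hbar}{2\pi}\;.
\ee
The vector $\zeta$ will not appear in the entropy, and curvature corrections to it are irrelevant.

Let ${\cal R}$ be the region inside $\Sigma$ between $t=0$ and $B$. Its past boundary consists of a segment of $\Sigma$ and the ball $t=0$, $r\leq\alpha$, which is absent for $\alpha=0$. Given a stress tensor $T_{ab}$, we define the heat $Q$ as the outward flux of the current $-T^a{}_b\zeta^b$ through this past boundary. Thus $Q$ is the heat given to the exterior. This is the sign appropriate to a cosmological horizon, whose entropy falls when energy is added to its interior (see \cite{JV}). We also define the work done by the matter in the dilation (\ref{zeta}),
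\be
W\equiv\int_{\cal R}T^{ab}\nabla_a\zeta_b=c_\beta\,\ell^D\,T^a{}_a(p)+\Ord(\ell^{D+1})\;.\label{work}
\ee
The constant $c_\beta$ depends only on $\beta$ and $D$, so the leading term of $W$ is independent of $U$.

On $B$ we have $\zeta=Nu+\Ord(\ell^3)$, where
\be
N=\frac{\ell^2-|y|^2}{2\ell}\;,\qquad v\equiv\int_{|y|\leq\ell}N\,d^dy=\frac{\Omega\,\ell^{d+1}}{d(d+2)}=\frac{\Omega\,\ell^D}{D^2-1}\;.
\ee
Now apply the divergence theorem in ${\cal R}$. The term $\zeta_b\nabla_aT^{ab}$ contributes at most $\Ord(\ell^{D+1})$, and hence
\be
Q+W=-v\,T_{00}(p)+\Ord(\ell^{D+1})\;.\label{heat}
\ee

This heat is weighted differently from that of \cite{PS}, which is the energy flux $Q_{\rm PS}$ measured by the accelerating observers, but the two are simply related. Integrating from $t=0$ to $t_0$ gives, to leading order,
\be
\alpha Q_{\rm PS}=\frac{\Omega(\ell^D-\alpha^D)}{D}\left(T_{00}+\frac{T_{ii}}{d}\right)=-(D+1)(1-\beta^D)\,Q+\dots\;,
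\ee
where the omitted term is independent of $U$.

\subsection{Definition of $S$}

Let $P^{abcd}$ be a tensor field with the algebraic symmetries of the Riemann tensor. The Wald entropy of the cut is \cite{Wald,IW}
\be
S=-\frac{1}{8G\hbar}\oint_\omega P^{abcd}\epsilon_{ab}\epsilon_{cd}\,dA=\frac{1}{4G\hbar}\oint_\omega\Psi^{ij}\nu_i\nu_j\,dA\;,\qquad
\Psi^{ij}\equiv-2P^{aibj}u_au_b\;.\label{S}
\ee
Here $\nu$ is the outward unit normal of $\omega$ in $B$, and $\epsilon_{ab}=u_a\nu_b-u_b\nu_a$ is the binormal. For Einstein gravity, $P^{abcd}=\frac12(g^{ac}g^{bd}-g^{ad}g^{bc})$. Then $\Psi^{ij}=h^{ij}$, and $S$ is exactly $A/4G\hbar$.

Most of $S$ comes from the free expansion of the cone and has nothing to do with heat \cite{PS}. We remove this part by comparing at fixed generalized volume, following \cite{Jac15,BMSV,Sv}. Define
\be
{\cal V}\equiv\frac{1}{d-1}\int_B(\tr\Psi-\psi)\,dV\;,\qquad\psi\equiv\frac1d\,\tr\Psi(o)\;.\label{genV}
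\ee
Up to normalization this is the generalized volume of \cite{BMSV}, except that $\psi$ is the actual value at the center of the ball and not a constant of a background solution. Let $A_*$ and $V_*$ be the area and volume of a geodesic ball of radius $\ell$ in the $d$-dimensional space of constant curvature whose scalar curvature is $R_*$. With $\Psi^{ij}=\psi h^{ij}$, this reference ball has entropy $\psi A_*/4G\hbar$ and generalized volume $\psi V_*$. We set
\be
\Delta S_{\rm rev}\equiv S-\frac{1}{4G\hbar}\left[\psi A_*+\frac{d-1}{\ell}\left({\cal V}-\psi V_*\right)\right]\;.\label{Srev}
\ee
Note that ${\cal V}-\psi V_*=\Ord(\ell^{d+2})$ and $dA_*/dV_*=(d-1)/\ell+\Ord(\ell)$. For $\psi\neq0$, the subtracted term is therefore the entropy of the reference ball whose generalized volume is ${\cal V}$, up to negligible corrections. The form (\ref{Srev}) makes sense for $\psi=0$ as well, and it is linear in $P^{abcd}$.

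Our prescription is
\be
e=e_*\;,\qquad R_*=R(p)\;.\label{rule}
\ee
Both choices depend on the metric alone. We leave $e$ and $R_*$ free for now, in order to show later that (\ref{rule}) is forced.

\section{Einstein's Equations}
\noindent
We begin with Einstein gravity. The result here is Jacobson's \cite{Jac15}, and it supplies one step of the general proof. From (\ref{dA}) and (\ref{V}),
\be
A-\frac{d-1}{\ell}V=\frac{\Omega\,\ell^{d-1}}{d}-\frac{v}{2}\,\rho+\Ord(\ell^{D+1})\;.
\ee
The deformation $e$ has canceled. The same formula holds for the reference ball, with $\rho$ replaced by $R_*$. Using (\ref{rho}), we find
\be
A-A_*-\frac{d-1}{\ell}(V-V_*)=-v\,R_{00}+\frac v2(R_*-R)+\Ord(\ell^{D+1})\;.\label{deficit}
\ee
The left-hand side is $4G\hbar\,\Delta S_{\rm rev}$. With $R_*=R$, Eqs.~(\ref{work}) and (\ref{heat}) give
\be
T\Delta S_{\rm rev}-Q=-\frac{v}{8\pi G}\left(R_{ab}-8\pi G\,T_{ab}\right)U^aU^b+c_\beta\ell^D\,T^a{}_a+\Ord(\ell^{D+1})\;.\label{Einstein}
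\ee

Now take two cuts of the same $\Sigma$, of equal radius, with rest frames $U$ and $U'$. The Clausius relation between them is
\be
T\left[\Delta S_{\rm rev}(U')-\Delta S_{\rm rev}(U)\right]=Q(U')-Q(U)+o(\ell^D)\;.\label{Clausius}
\ee
The work drops out of this difference. If a symmetric tensor obeys $M_{ab}U^aU^b=c$ for all unit timelike $U$, then the quadratic form $M_{ab}+cg_{ab}$ vanishes on an open cone, so $M_{ab}=-cg_{ab}$. Hence (\ref{Clausius}) holds for all pairs of frames if and only if $R_{ab}-8\pi GT_{ab}$ is proportional to $g_{ab}$. For a conserved matter stress tensor, the Bianchi identity turns this into Einstein's equations with an undetermined cosmological constant.

\section{Generalized Equations of Gravity}

\subsection{Earlier derivations}

Guedens, Jacobson and Sarkar \cite{GJS} derived the equations of $L(g,{\rm Riemann})$ theories on a narrow strip of a local horizon. Their entropy depends on an approximate Killing vector, and differs from the area even in Einstein gravity. Dey, Liberati and Mohd \cite{DLM} reached general Lagrangians by adding to the entropy a term quadratic in that vector. Its coefficient is chosen to be the missing part of the field equations.

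Parikh and Svesko \cite{PS} evaluate the Noether charge of a radial boost $\xi$ on constant-time cuts of $\Sigma$. They cancel unwanted terms by adding to $\xi$ corrections whose coefficients are solved for in terms of $P^{abcd}$ and its derivatives. Svesko \cite{Sv} applies the same method to causal diamonds.

In the setting of \cite{PS}, this dependence on $P^{abcd}$ cannot be avoided. Take flat space, with
\be
P^{ijkl}=\frac{r^2}{2}\left(\delta^{ik}\delta^{jl}-\delta^{il}\delta^{jk}\right)
\ee
and all other components zero. The binormal of a constant-time cut has a time index. The Noether charge therefore vanishes for every $\xi$, and so does the background term subtracted in \cite{PS}. Yet $-2\partial^c\partial^dP_{icdj}=2(d-1)\delta_{ij}$, and this tensor has nonzero flux through $\Sigma$. Both the entropy change and the flux are linear in $P^{abcd}$. Consequently, no $\xi$ chosen independently of $P^{abcd}$ can equate them in general.

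On the geometric side, small balls have given the linearized higher-curvature equations \cite{BMSV,Sv,AL}, and holographic arguments reach second order around anti-de Sitter space \cite{HHPR}. The argument for nonlinear semiclassical equations in \cite{Kumar} neglects terms quadratic in the expansion of the null boundary. The recent analysis of stretched light cones in \cite{AGLL} concerns Einstein gravity. Ellipsoidal deformations of small balls were studied in \cite{JSS} (see also \cite{Wang}), for their effect on the vacuum area deficit at order $\ell^{D+2}$. In the Wald entropy they already matter at order $\ell^D$. To our knowledge, neither the condition (\ref{shapeintro}) in this role nor the identity (\ref{intro}) has appeared before.

\subsection{The field equations}

Consider the action
\be
I=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\;L\left(g,R_{abcd},\nabla_eR_{abcd},\dots;\phi,\nabla_a\phi,\dots\right)\;.\label{action}
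\ee
The scalar $L$ contains finitely many derivatives, and $\phi$ denotes tensor matter fields, which may be coupled nonminimally. Replace the Riemann tensor in $L$ by an independent field $Z_{abcd}$ with the same symmetries. As in \cite{IW}, $P^{abcd}$ is the Euler-Lagrange derivative of $L$ with respect to $Z_{abcd}$, evaluated at $Z_{abcd}=R_{abcd}$.

We define the stress tensor by $\delta I=\frac12\int\sqrt{-g}\,T^{ab}\delta g_{ab}$, for a variation that holds fixed $\phi$ and the orthonormal components of $Z$:
\be
\delta Z_{abcd}=\frac12\left(\delta g_{ae}Z^e{}_{bcd}+\delta g_{be}Z_a{}^e{}_{cd}+\delta g_{ce}Z_{ab}{}^e{}_d+\delta g_{de}Z_{abc}{}^e\right)\;.
\ee
The true variation of $I$ has the additional integrand
\be
\frac{1}{16\pi G}P^{abcd}(\delta R_{abcd}-\delta Z_{abcd})=-\frac{1}{16\pi G}P^{abcd}\left(R_{abc}{}^e\delta g_{de}+2\nabla_a\nabla_c\delta g_{bd}\right)\;.
\ee
After integrating by parts, the metric field equation is
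\be
X_{ab}=8\pi G\,T_{ab}\;,\qquad X_{ab}\equiv P_{(a}{}^{cde}R_{b)cde}-2\nabla^c\nabla^dP_{(a|cd|b)}\;.\label{eom}
\ee
For a Lagrangian $L_0(g,R_{abcd})$ with minimally coupled matter, $T_{ab}=T^{\rm matter}_{ab}+L_0g_{ab}/16\pi G$. Then (\ref{eom}) is the equation considered in \cite{PS}. The term proportional to $g_{ab}$ drops out of the Clausius relation (\ref{Clausius}), which in this case involves only the ordinary matter flux.

\subsection{The Clausius relation}

Let $\Psi_\circ^{ij}$ be the traceless part of $\Psi^{ij}(o)$. In Appendix A we prove the following expansion, valid for any smooth metric, any $P^{abcd}$, and any $e$ and $R_*$:
\be
4G\hbar\,\Delta S_{\rm rev}=-v\,X_{00}+\frac v2\,\psi\,(R_*-R)-D\,\Omega\,\ell^{d-1}\left\langle\Psi_\circ^{nn}\,(e-e_*)\right\rangle+\Ord(\ell^{D+1})\;.\label{master}
\ee
With the prescription (\ref{rule}), only the first term remains. This is (\ref{intro}), and it gives our main result.

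\medskip\noindent
{\bf Theorem 1.} {\it Take any action (\ref{action}), any smooth field configuration, and any $0\leq\beta<1$. With the prescription (\ref{rule}),
\be
T\Delta S_{\rm rev}-Q-W=-\frac{v}{8\pi G}\left(X_{ab}-8\pi G\,T_{ab}\right)U^aU^b+\Ord(\ell^{D+1})\;.\label{main}
\ee
(a) The first law $T\Delta S_{\rm rev}=Q+W+o(\ell^D)$ holds for all $U$ if and only if the field equation (\ref{eom}) holds at $p$.

\noindent
(b) The Clausius relation (\ref{Clausius}) holds for all $U,U'$ if and only if, for some $\Lambda$,
\be
X_{ab}+\Lambda g_{ab}=8\pi G\,T_{ab}\label{eomL}
\ee
at $p$. If this is so throughout a connected region in which the matter equations hold, then $\Lambda$ is constant there.}

\medskip\noindent
{\it Proof.} Equation (\ref{main}) is the difference of (\ref{master}), divided by $8\pi G$, and (\ref{heat}). The coefficient $v$ is a nonzero multiple of $\ell^D$, and the leading term of $W$ is independent of $U$. Both equivalences therefore follow from the argument given after (\ref{Clausius}). When the matter equations hold, diffeomorphism invariance gives $\nabla^a(X_{ab}-8\pi GT_{ab})=0$, and so $\nabla_b\Lambda=0$. $\square$

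\medskip
There is no conflict with \cite{BMSV}. We expand the geometry of the ball in the small quantity $\ell^2R_{abcd}$, but we never linearize $P^{abcd}$ in the curvature. The products $P\cdot R$ are kept in full, and the shape of the cut determines their coefficients. The next result, proved in Appendix B, shows that there is no freedom in this choice.

\medskip\noindent
{\bf Theorem 2.} {\it Let $e$ and $R_*$ be assigned to the metric, $p$ and $U$ by a rule that does not involve $L$ or the matter fields. Then the pointwise equivalence in Theorem 1(b) holds for all actions (\ref{action}) and all configurations if and only if $R_*=R(p)$ and $e-e_*$ has no quadrupole component.}

\medskip
For $f(R)$ gravity, $\Psi^{ij}=f'(R)h^{ij}$ has no traceless part, and the shape is irrelevant. A simple theory in which it matters is $L=R+\gamma\,C_{abcd}C^{abcd}$ in $D=4$. On a Ricci-flat metric,
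\be
X_{ab}=8\pi G\,T_{ab}=\frac\gamma2\,C_{cdef}C^{cdef}g_{ab}\;,\qquad\Psi_\circ^{ij}=-4\gamma E^{ij}\;,\qquad e_*=\frac{\ell^2}{12}E_{nn}\;,
\ee
where $E_{ij}=C_{0i0j}$. Every such metric solves the field equations. For a cut $e=s\,\ell^2E_{nn}$, Eq.~(\ref{master}) gives
\be
T\Delta S_{\rm rev}-Q-W=(12s-1)\,\frac{\gamma\,v}{3\pi G}\,E_{ij}E^{ij}+\Ord(\ell^5)\;.
\ee
Geodesic spheres have $s=0$, and the edges of causal diamonds have $s=1/6$ \cite{JSS}. Up to a Lorentz scalar, $2E_{ij}E^{ij}$ is the Bel-Robinson energy density. Since the Bel-Robinson tensor is totally symmetric and traceless, this density depends on $U$ unless the Weyl tensor vanishes. With either of these familiar shapes, the Schwarzschild solution would therefore violate the Clausius relation. With the constant mean curvature value $s=1/12$, it satisfies it.

\subsection{Derivatives of the curvature}

When $L$ contains derivatives of the Riemann tensor, $T_{ab}$ includes their gradient energy. It is necessary to count this energy as heat. Take $L=R+\gamma\nabla_aR\nabla^aR$, for which $P^{abcd}$ is $1-2\gamma\Box R$ times its Einstein value. The metric
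\be
ds^2=2\,dw\,dz+\frac12wz^2\,dw^2+ds^2_{\mathbb{R}^{D-2}}
\ee
has $R=w$ and $\Box R=0$. On this metric, every entropy and generalized volume coincides with that of Einstein gravity. The two field equations nevertheless differ by $\gamma\nabla_aw\nabla_bw$, which is not proportional to $g_{ab}$. No relation built from the Wald entropy and the ordinary matter flux alone can give both. Our $T_{ab}$ contains precisely this term.

Rewriting $L$ by commuting derivatives can change $P^{abcd}$ and $T_{ab}$ separately. It leaves $X_{ab}-8\pi GT_{ab}$ unchanged, and Theorem 1 holds for each way of writing $L$. We have not treated the extrinsic curvature terms that distinguish entanglement entropy from Wald entropy \cite{Dong}. They can be offset by a boundary term in the generalized volume \cite{BMSV}, but we make no claim about their role beyond this.

In sum, the nonlinear field equations follow from the Wald entropy itself, evaluated on cuts of the stretched future light cone that are the same for every theory. The shape of these cuts is determined, in the one harmonic that matters, by the condition (\ref{shapeintro}) on their mean curvature.

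\section*{APPENDIX A: THE ENTROPY OF A SMALL CUT}
\noindent
Here we prove (\ref{master}). We first express $X_{ab}u^au^b$ through $\Psi^{ij}$ alone, and then expand the entropy.

\subsection*{The Constraint}

Let $D_i$ be the covariant derivative of $h_{ij}$, and let an index $u$ denote contraction with the normal $u^a$. We claim that on the slice (\ref{slice}),
\be
X_{uu}=\Psi^{ij}R_{uiuj}-D_iD_j\Psi^{ij}+\Ord(\ell)\;.\label{constraint}
\ee
This is a form of the Hamiltonian constraint, in which $\Psi^{ij}$ is the variable used in \cite{DSSY}. We derive it directly.

Work with orthonormal spatial components, and project after taking spacetime derivatives. The symmetries of $P^{abcd}$ give
\be
X_{uu}=P_{uijk}R_{uijk}+\Psi^{ij}R_{uiuj}+2\nabla_i\nabla_jP_{uiuj}\;.\label{Xuu}
\ee
With $K_{ij}=\nabla_iu_j$, differentiating $\Psi_{ij}=-2P_{uiuj}$ gives
\be
D_j\Psi_{ij}=-2\left(\nabla_jP_{uiuj}+K_{jm}P_{miuj}+K_{jm}P_{uimj}\right)\;.
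\ee
The last term vanishes because $K_{jm}$ is symmetric. Differentiate again. Terms with an undifferentiated $K_{ij}$ are $\Ord(\ell)$, so
\be
D_iD_j\Psi^{ij}=-2\nabla_i\nabla_jP_{uiuj}-2(D_iK_{jm})P_{miuj}+\Ord(\ell)\;.
\ee
The Codazzi equation, $D_iK_{mj}-D_mK_{ij}=R_{miuj}$, turns the second term into $-P_{uijk}R_{uijk}$. This proves (\ref{constraint}), since adding the result to (\ref{Xuu}) leaves only $\Psi^{ij}R_{uiuj}$.

\subsection*{Splitting the Entropy}

By (\ref{S})--(\ref{Srev}), we have $4G\hbar\,\Delta S_{\rm rev}=F[\Psi]$, where
\be
F[\Psi]=\oint_\omega\Psi^{\nu\nu}dA-\frac1\ell\int_B(\tr\Psi-\psi)\,dV-\psi\left(A_*-\frac{d-1}{\ell}V_*\right)\;.
\ee
This functional is linear in $\Psi$. The spatial frame
\be
\theta_m{}^i=\delta_m{}^i+\frac16R_{ikml}\,y^ky^l
\ee
is orthonormal up to $\Ord(\ell^3)$. We use it to extend $\Psi_\circ$ over the slice, and write
\be
\Psi^{ij}=\psi h^{ij}+\bar\Psi^{ij}+\Psi'^{ij}\;,\qquad\bar\Psi^{ij}\equiv\Psi_\circ^{mk}\,\theta_m{}^i\theta_k{}^j\;.
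\ee
The remainder $\Psi'$ vanishes at $o$ and has bounded first and second derivatives. In particular, $\Psi'=\Ord(\ell)$. We evaluate $F$ on the three pieces in turn.

\subsection*{The Trace}

The first piece is $\psi$ times the Einstein result (\ref{deficit}):
\be
F[\psi h]=-v\,\psi R_{00}+\frac v2\,\psi\,(R_*-R)+\Ord(\ell^{D+1})\;.\label{F1}
\ee

\subsection*{The Traceless Part}

Since $\tr\bar\Psi=\Ord(\ell^3)$, only the surface integral contributes to $F[\bar\Psi]$. Let $f(n)=\Psi_\circ^{nn}$, and let $\hat\nabla$ be the gradient on the unit sphere. The function $f$ has zero average, and $\Delta f=-2df$.

Because $\theta_m{}^in_i=n_m$, the frame components of the normal to (\ref{cut}) are $\nu_m=n_m-\hat\nabla_me+\Ord(\ell^3)$. The gradient $\hat\nabla f$ is the tangential part of $2\Psi_\circ n$, so
\be
\bar\Psi^{\nu\nu}=f-\hat\nabla f\cdot\hat\nabla e+\Ord(\ell^3)\;.
\ee
Multiply by (\ref{dA}) and use $\langle\hat\nabla f\cdot\hat\nabla e\rangle=2d\langle fe\rangle$. The coefficient of $\langle fe\rangle$ is then $(d-1)-2d=-D$, and
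\be
F[\bar\Psi]=-\Omega\,\ell^{d-1}\left\langle f\left(De+\frac{\ell^2}{6}\rho_{nn}\right)\right\rangle+\Ord(\ell^{D+1})\;.
\ee
By (\ref{rho}) and (\ref{estar}),
\be
De_*+\frac{\ell^2}{6}\rho_{nn}=\frac{\ell^2}{2}R_{0n0n}\;.
\ee
For any symmetric $a_{ij}$ we have $\langle fa_{nn}\rangle=2\Psi_\circ^{ij}a_{ij}/[d(d+2)]$. It follows that
\be
F[\bar\Psi]=-v\,\Psi_\circ^{ij}R_{0i0j}-D\,\Omega\,\ell^{d-1}\langle f\,(e-e_*)\rangle+\Ord(\ell^{D+1})\;.\label{F2}
\ee

\subsection*{The Remainder}

In $F[\Psi']$ we may replace $B$ by the Euclidean ball $|y|\leq\ell$. Indeed, the corrections to the metric, the normal and the domain are of relative order $\ell^2$, while $\Psi'=\Ord(\ell)$ and $\partial\Psi'=\Ord(1)$. The error is thus $\Ord(\ell^{d+2})=\Ord(\ell^{D+1})$. Since $N$ vanishes on the boundary and $\partial_iN=-y_i/\ell$, two integrations by parts give
\be
\int N\,\partial_i\partial_j\Psi'^{ij}\,d^dy=\oint\Psi'^{nn}\,dA-\frac1\ell\int\Psi'^{ii}\,d^dy=F[\Psi']+\Ord(\ell^{D+1})\;.\label{parts}
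\ee
The Christoffel symbols of $h_{ij}$ are
\be
\Gamma^i_{jk}=-\frac13(R_{ijkl}+R_{ikjl})\,y^l+\Ord(\ell^2)\;,
\ee
and so $\partial_i\partial_j\Psi'^{ij}=D_iD_j\Psi'^{ij}+\Ord(\ell)$.

The other two pieces of $\Psi$ do not contribute to the double divergence. This is clear for $\psi h^{ij}$. For $\bar\Psi$ we have
\begin{align}
D_iD_j\bar\Psi^{ij}&=\partial_i\partial_j\bar\Psi^{ij}+\Psi_\circ^{ij}\,\partial_i\partial_j\sqrt h+\Psi_\circ^{jk}\,\partial_i\Gamma^i_{jk}+\Ord(\ell)\nonumber\\
&=\left(-\frac13-\frac13+\frac23\right)\Psi_\circ^{ij}\rho_{ij}+\Ord(\ell)=\Ord(\ell)\;.
\end{align}
Hence $\partial_i\partial_j\Psi'^{ij}=D_iD_j\Psi^{ij}+\Ord(\ell)$. By (\ref{constraint}), this is constant over the ball up to $\Ord(\ell)$, and (\ref{parts}) becomes
\be
F[\Psi']=v\left(\psi R_{00}+\Psi_\circ^{ij}R_{0i0j}-X_{00}\right)+\Ord(\ell^{D+1})\;.\label{F3}
\ee
In the sum of (\ref{F1}), (\ref{F2}) and (\ref{F3}), the terms $\psi R_{00}$ and $\Psi_\circ^{ij}R_{0i0j}$ cancel. What remains is (\ref{master}).

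\section*{APPENDIX B: UNIQUENESS OF THE CUT}
\noindent
Here we prove Theorem 2. The second and third terms of (\ref{master}) can be combined as $v\,\Psi^{ij}(o)\,m_{ij}(U)$, where
\be
m_{ij}(U)=\frac{R_*-R}{2d}\,\delta_{ij}-\frac{D\,d(d+2)}{\ell^2}\left\langle\left(n_in_j-\frac{\delta_{ij}}{d}\right)(e-e_*)\right\rangle\;.
\ee
The conditions of the theorem say exactly that $m_{ij}=0$, so they are sufficient.

For necessity, fix a metric and take $L=\Pi^{abcd}R_{abcd}$, where $\Pi$ is a matter field with the symmetries of the Riemann tensor. Then $P=\Pi$, and $T_{ab}(p)$ depends on $\Pi$ only through $\Pi(p)$. Choose $\Pi(p)$ arbitrarily. For a constant symmetric $A_{ab}$, add to $\Pi_{acdb}$ the term
\be
A_{ad}x_cx_b+A_{cb}x_ax_d-A_{ab}x_cx_d-A_{cd}x_ax_b\;.
\ee
This leaves $\Pi(p)$ unchanged and shifts $X_{ab}(p)$ by $2D(D-1)A_{ab}$. We can therefore arrange that (\ref{eom}) holds at $p$.

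By assumption, the Clausius relation then holds at $p$. By (\ref{master}) and (\ref{heat}), this means that the leading term of $\Psi^{ij}m_{ij}(U)$ is independent of $U$. That term is $-\frac12\Pi^{abcd}(p)M_{abcd}(U)$, where
\be
M_{abcd}(U)=U_aU_cm_{bd}+U_bU_dm_{ac}-U_aU_dm_{bc}-U_bU_cm_{ad}
\ee
and $m_{ab}U^b=0$. The tensor $M$ has the symmetries of the Riemann tensor, and $\Pi(p)$ is arbitrary. Hence $M$ itself is independent of $U$.

Now $M_{abcd}V^aY^bV^cY^d=0$ whenever $V$ and $Y$ are orthogonal to $U$. Every spacelike two-plane is orthogonal to some unit timelike $U$, and for $D\geq3$ such planes form a nonempty open set. The polynomial $M_{abcd}V^aY^bV^cY^d$ therefore vanishes identically. A tensor with the symmetries of the Riemann tensor is determined by this polynomial, so $M=0$. Finally,
\be
m_{bd}=M_{abcd}U^aU^c=0\;,
\ee
which completes the proof.

\end{document}
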